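\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\He}{\operatorname{He}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\Gopt}{G_{\mathrm{opt}}}
\newcommand{\Ginv}{G_{\mathrm{inv}}}

\title{Randomly rotated measurements do not maximize mutual information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

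\begin{abstract}
A signal with $n$ i.i.d.\ coordinates is observed through $\alpha n$ noisy
linear measurements, subject to a power constraint. We study whether the mutual
information per coordinate is asymptotically maximized by a rotationally
invariant measurement matrix, such as a Gaussian matrix or a Haar projection.

We show that the answer is no, even for the Bernoulli-Gaussian and
Bernoulli-Rademacher signals of compressed sensing. In an explicit range of
parameters, a block-diagonal matrix built from Kerdock frames collects
$\Omega(n)$ more information than every rotationally invariant matrix, whatever
its spectrum. We also treat a fixed signal law as $\alpha \to 0$. If the law
has zero skewness, we determine the order-$\alpha^4$ term of the smallest
possible gap to Gaussian capacity, and show that Haar projections attain it. If
the skewness is non-zero, they are suboptimal by an unbounded factor.
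\end{abstract}

\maketitle

\section{Introduction}

Consider the linear model
\begin{equation}\label{eq:model}
Y=AX+Z \in \RR^m, \qquad Z \sim \N(0,\Id),
\end{equation}
where $X \in \RR^n$ has i.i.d.\ coordinates and is independent of $Z$, and
$m/n \to \alpha$. In compressed sensing and in multiple-access communication,
the matrix $A$ is chosen by the designer. A standard criterion is to maximize
the mutual information $I(X;Y)$ under a bound on $\|A\|_F$
\cite{CWF09,CCRCC12}. For Gaussian $X$, any matrix with orthogonal rows of
equal length is optimal. For other signals, the right singular vectors of $A$
also matter, and the maximization is not a concave problem.

The usual choice is to draw these singular vectors uniformly at random. The
limit of $I(X;Y)/n$ is then predicted by a replica formula \cite{TUK06,TCVS13},
which was proven for Gaussian matrices in \cite{RP19,BKMMZ19} and for further
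invariant ensembles in \cite{BMMK18,LFSW24}. Replica calculations single out
Haar projections as the best ensemble of this kind \cite{KT10}.

Several lines of work suggest that nothing is lost by this choice. Random
matrices attain the optimal sampling rate for noiseless and for stable recovery
\cite{WV12}. Many structured matrices, including ones built from
Delsarte-Goethals codes, have been observed or proven to perform like their
rotationally invariant counterparts \cite{MJGD13,DSL24}. When the support of a
sparse signal is known to the receiver, it was conjectured in \cite{HGMZ21}
that no frame asymptotically outperforms the spectral law that Haar projections
produce. To our knowledge, however, it has not been determined whether
rotationally invariant matrices maximize the limit of $I(X;Y)/n$ among all
matrices.

\subsection{Contributions}

We answer this question in the negative. We measure a matrix by its \emph{gap},
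the amount per coordinate by which $I(X;Y)$ falls short of the capacity
achieved by Gaussian signals.

Our main result concerns symmetric signals with a small fraction $\eps$ of
non-zero coordinates, observed with $\lambda=\alpha/\eps$ measurements per
non-zero coordinate. For explicit quantities $x,S>0$, and up to factors
$1+o(1)$ as $\eps \to 0$, every rotationally invariant matrix has gap at least
\[\eps^2\Big[\frac{\lambda^2}{4}\cdot\frac{x^2}{3}+S\Big],\]
while a direct sum of Kerdock frames has gap at most
\[\eps^2\Big[\frac{\lambda^2}{4}\big(x-\log(1+x)\big)+S\Big].\]
The second expression is smaller once $x>x_c \approx 0.787$. The Kerdock matrix
has the same singular values as the Haar projection and has columns of equal
length, so the improvement comes entirely from the angles between its columns.

Our second result concerns a fixed signal law as $\alpha \to 0$. In this limit,
Haar projections have the optimal gap up to $o(\alpha^4)$ if the third cumulant
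vanishes, and are suboptimal by an unbounded factor if it does not.

\subsection{Organization of paper}

Section \ref{sec:prelim} defines the gap and recalls the Kerdock frames. The
results for sparse signals are stated in Section \ref{sec:sparse}, and those
for general signals in Section \ref{sec:general}. Section \ref{sec:ideas}
explains the mechanism and the method. Complete proofs are given in the
appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

The coordinates of $X$ have mean 0, variance 1, and cumulants $\kappa_p$.
Logarithms are natural, $h(\cdot)$ is differential entropy, and
$\KL(U\,\|\,V)$ is the relative entropy between the laws of $U$ and $V$. The
Hermite polynomials $\He_l$ are defined by
$e^{zy-z^2/2}=\sum_l \He_l(y)z^l/l!$. For $s \in [0,1)$, set
\[d(s)=\KL\big(\sqrt{s}X_1+\sqrt{1-s}Z_1\,\big\|\,\N(0,1)\big).\]

\subsection{The information gap}

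Fix a sampling rate $\alpha \in (0,1)$ and a signal-to-noise ratio $\rho>0$,
and put
\[m=\lfloor \alpha n \rfloor, \qquad \tau=\frac{\rho}{1+\rho}, \qquad
t=\alpha\tau.\]
Call $A \in \RR^{m \times n}$ \emph{admissible} if $\|A\|_F^2 \leq m\rho$. Its
gap is
\[G(A)=\frac{1}{n}\Big[\frac{m}{2}\log(1+\rho)-I(X;AX+Z)\Big] \geq 0.\]
With $O$ a Haar-uniform $n \times n$ orthogonal matrix, and with infima taken
over admissible $A$, define
\[\Gopt=\liminf_{n \to \infty}\,\inf_A G(A), \qquad
\Ginv=\liminf_{n \to \infty}\,\inf_A \EE[G(AO)].\]
A random matrix $A$ is \emph{rotationally invariant} if $AO$ has the same law
as $A$ for an independent $O$. Thus $\Ginv$ is the best asymptotic gap among
admissible rotationally invariant matrices, with arbitrary and possibly random
singular values. Our question is whether $\Gopt=\Ginv$.

Mutual information is additive over direct sums. Hence, given one admissible
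$k \times N$ matrix $A_0$ with $k/N=\alpha$, we may place
$\lfloor n/N \rfloor$ copies along the diagonal and pad with zeros. The gap of
the result tends to $G(A_0)$, so $\Gopt \leq G(A_0)$.

\subsection{Kerdock frames}

Let $k$ be a power of 4, and set $b=k/2+1$ and $N=bk$. There exist $b$ mutually
unbiased orthonormal bases of $\RR^k$ \cite{CCKS97}. This means that if
$e_1,\ldots,e_N$ are their vectors and $r_{ij}=\langle e_i,e_j \rangle$, then
$|r_{ij}|=k^{-1/2}$ whenever $e_i$ and $e_j$ belong to different bases.
Consequently
\begin{equation}\label{eq:frame}
\sum_j e_je_j^\top=b\,\Id, \qquad
\sum_j r_{ij}^l=1+\tfrac12 k^{2-l/2} \quad \text{for even } l \geq 2.
\end{equation}
The matrix
\[K_k=\sqrt{\rho/b}\,\begin{pmatrix} e_1 & \cdots & e_N \end{pmatrix}\]
satisfies $K_kK_k^\top=\rho\,\Id$ and is admissible at the rate
$\alpha_k=1/b=2/(k+2)$. Frames of this type were proposed for compressed
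sensing in \cite{CHJ10}.

\section{Sparse signals}\label{sec:sparse}

Let $\xi$ be a symmetric random variable with $\EE[\xi^2]=1$ and moments
$\mu_l=\EE[\xi^l]$. In this section, the coordinates of $X$ are distributed as
$\eps^{-1/2}B\xi$, where $B \sim \operatorname{Bernoulli}(\eps)$ is independent
of $\xi$.

\begin{theorem}\label{thm:sparse}
Fix $\rho,\lambda>0$. Suppose $\EE[\cosh(a\xi\xi')]<\infty$ for some
$a>\lambda\tau$, where $\xi'$ is an independent copy of $\xi$. Define
\[x=\frac{\lambda\tau^2\mu_4}{2}, \qquad
S=\sum_{l=6,8,\ldots} \frac{(\lambda\tau)^l\mu_l^2}{2\,l!}.\]
Let $k \to \infty$ along powers of 4, with $\alpha=\alpha_k$ and
$\alpha/\eps \to \lambda$. Then:
\begin{enumerate}[(a)]
\item $\displaystyle \liminf \eps^{-2}\Ginv \geq
\frac{\lambda^2}{4}\cdot\frac{x^2}{3}+S$.
\item $\displaystyle \limsup \eps^{-2}G(K_k) \leq
\frac{\lambda^2}{4}\big(x-\log(1+x)\big)+S$.
\end{enumerate}
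\end{theorem}

Parts (a) and (b) are proven in Appendices \ref{app:inv} and \ref{app:kerdock}.
The function $x^2/3-x+\log(1+x)$ vanishes at 0, decreases on $(0,1/2)$, and
then increases to infinity. Let $x_c \approx 0.787$ be its unique positive
zero.

\begin{corollary}\label{cor:main}
In each of the following cases there is a constant $c>0$, not depending on
$\eps$, such that $\Gopt \leq G(K_k) \leq \Ginv-c\eps^2$.
\begin{enumerate}[(a)]
\item $\xi$ is bounded, $\rho>0$ is arbitrary, $\eps$ is sufficiently small,
and $\alpha=\alpha_k$ is the smallest Kerdock rate exceeding
$2\eps/(\tau^2\mu_4)$.
\item $\xi \sim \N(0,1)$, $\lambda$ is fixed in the interval
$(2x_c/(3\tau^2),\,1/\tau)$, $\alpha=\alpha_k$, $\eps=\alpha_k/\lambda$, and
$k$ is sufficiently large. This interval is non-empty for all $\rho \geq 1.11$.
\end{enumerate}
\end{corollary}

\begin{proof}
Consecutive Kerdock rates differ by a factor less than 4. So in (a),
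$\alpha/\eps$ stays in a compact interval on which $x \geq 1>x_c$, and we apply
Theorem \ref{thm:sparse} along subsequences. In (b), we have $\mu_4=3$ and
$\EE[\cosh(a\xi\xi')]=(1-a^2)^{-1/2}$ for $a<1$.
\end{proof}

The limit $n \to \infty$ is taken first. For the fixed signal law, rate, and
noise level of Corollary \ref{cor:main}, the direct sum of copies of $K_k$
therefore collects at least $(c\eps^2-o(1))n$ more information than any
admissible rotationally invariant matrix.

\begin{remark}
For $\xi=\pm 1$, $\lambda=4$, and large $\rho$, the two bounds of Theorem
\ref{thm:sparse} are close to $9.15$ and $7.43$, a reduction of the gap by about
19\%. The gain is of order $\eps^2n$, whereas $I(X;Y)$ is of order $\eps n$. We
do not determine $\Gopt$ in this regime, and we make no claim about the
mean-squared error of estimating $X$.
\end{remark}

\begin{remark}
If $A=\sqrt{\rho}\,U$ where $U$ has orthonormal rows, then $Y/\sqrt{1+\rho}$
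has the law of $UX'$, where $X'$ has i.i.d.\ coordinates distributed as
$\sqrt{\tau}X_1+\sqrt{1-\tau}Z_1$. So a uniformly random subspace of
proportional dimension need not maximize the entropy of the projection of
$X'$, even when $X_1'$ is a mixture of two centered Gaussians. For
one-dimensional projections of such mixtures, the maximum is attained by the
most evenly spread direction \cite{ENT18}.
\end{remark}

\section{General signals}\label{sec:general}

Theorem \ref{thm:sparse}(a) rests on a bound that holds for every signal law and
every spectrum.

\begin{theorem}\label{thm:inv}
For any signal law with mean 0 and variance 1,
\[\Ginv \geq \inf_{0 \leq s \leq t}\Big\{d(s)+\frac{t-s}{4}\Big\}.\]
\end{theorem}

When the signal law is held fixed and the rate is small, the third cumulant
decides whether a random rotation is optimal to leading order.

\begin{theorem}\label{thm:lowrate}
Fix $\rho>0$ and a signal law with finite moments of all orders, and let
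$\alpha \to 0$.
\begin{enumerate}[(a)]
\item If $\kappa_3=0$, then $\Gopt$ and $\Ginv$ are both equal to
$\kappa_4^2t^4/48+o(t^4)$.
\item If $\kappa_3 \neq 0$, then $\Ginv=\kappa_3^2t^3/12+o(t^3)$ and
$\Gopt=o(t^3)$.
\end{enumerate}
In both cases, Haar projections attain the stated value of $\Ginv$.
\end{theorem}

These theorems are proven in Appendices \ref{app:inv} and \ref{app:lowrate}.

\section{Proof ideas}\label{sec:ideas}

We first describe the mechanism informally. If $AA^\top=\rho\,\Id$, then
$nG(A)$ is the relative entropy of $Y$ from the Gaussian law with the same
covariance. For a Haar projection, the cumulant tensors of $Y$ contribute to
this quantity in proportion to their squared norms. In the setting of Theorem
\ref{thm:sparse}, the fourth cumulant costs $x^2/6$ for every $N$ columns.

For a Kerdock frame, the tensor $\sum_i e_i^{\otimes 4}$ is rotationally
invariant. The fourth cumulant is then visible only in $\|Y\|^2$, whose variance
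it multiplies by $1+x$. This costs $\frac12(x-\log(1+x))$ per block. For small
$x$ the cost is about $x^2/4$, which is worse than Haar, but it grows only
linearly in $x$. The cumulants of order six and higher cost the same in both
designs.

Theorem \ref{thm:inv} follows from data processing. The linear estimate of $X$
has a uniformly random direction when $Y$ is Gaussian, and resembles a noisy
copy of $X$ under the true model. The latter fact is the first step of the
conditioning argument for Haar matrices used in \cite{RSF19,Fan22}.

The harder task is the upper bound for $G(K_k)$, which requires the entropy of
a $k$-dimensional mixture to accuracy $o(1)$. We insert the non-zero
coordinates of $X$ gradually and differentiate the entropy along this path, in
the spirit of the relative entropy method \cite{Yau91}. The rate of entropy
increase is a sum of relative entropies between the output and its translates.
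So an upper bound on the gap follows from \emph{lower} bounds on relative
entropies. These need only the first two moments of suitable polynomial
statistics, which we compute from the inner products $r_{ij}$.

\appendix

\section{Proofs for rotationally invariant matrices}\label{app:inv}

\subsection{Separating the singular values}

For admissible $A$, define
\[\Sigma=\Id+AA^\top, \qquad H=A^\top\Sigma^{-1}A, \qquad
s_A=n^{-1}\Tr H, \qquad t_n=m\tau/n.\]
Note that $0 \preceq H \preceq \Id$.

\begin{lemma}\label{lem:spectrum}
We have $s_A \leq t_n$, and
$G(A) \geq \frac14(t_n-s_A)+\frac1n \KL(Y\,\|\,\N(0,\Sigma))$.
\end{lemma}

\begin{proof}
Let $w_1,\ldots,w_m$ be the eigenvalues of $\Sigma/(1+\rho)$. Then
$w_j \geq 1-\tau$ and $\sum_j (1-w_j) \geq 0$. Since $Y$ has covariance
$\Sigma$,
\[nG(A)=-\frac12\sum_j \log w_j+\KL(Y\,\|\,\N(0,\Sigma)), \qquad
n(t_n-s_A)=(1-\tau)\sum_j \Big(\frac{1}{w_j}-1\Big).\]
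The last sum is non-negative because $1/w-1 \geq 1-w$. For $w \geq 1-\tau$,
\[-\log w \geq 1-w+\frac{(1-w)^2}{2\max(1,w)}
\geq 1-w+\frac{1-\tau}{2}\cdot\frac{(1-w)^2}{w}
=\frac{1+\tau}{2}(1-w)+\frac{1-\tau}{2}\Big(\frac1w-1\Big).\]
Summing over $j$ gives the claim.
\end{proof}

\subsection{Conditioning argument}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
Take admissible matrices $A$ along which $\EE[G(AO)] \to \Ginv$ and
$s_A \to s \in [0,t]$. Replacing $A$ by $AO$ changes neither $\Sigma$ nor
$s_A$. Let $Y=AOX+Z$, and let $Y^\circ \sim \N(0,\Sigma)$ be independent of
$O$. By Lemma \ref{lem:spectrum}, it suffices to show that
\begin{equation}\label{eq:invgoal}
\liminf n^{-1}\KL\big((O,Y)\,\|\,(O,Y^\circ)\big) \geq d(s).
\end{equation}
Since $d(0)=0$, we may assume $s>0$.

Set $\hat X=O^\top A^\top\Sigma^{-1}Y$ and $V=\chi\hat X/\|\hat X\|$, where
$\chi^2$ is an independent chi-squared variable with $n$ degrees of freedom. The
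same construction applied to $(O,Y^\circ)$ gives a standard Gaussian vector.
The coordinates of $V$ are exchangeable. So by data processing and
superadditivity,
\[\KL\big((O,Y)\,\|\,(O,Y^\circ)\big) \geq \KL(V\,\|\,\N(0,\Id))
\geq n\KL(V_1\,\|\,\N(0,1)).\]

We have $O\hat X=HOX+A^\top\Sigma^{-1}Z$. The direction of $OX$ is uniform,
$\|X\|^2/n \to 1$, and $H^2+A^\top\Sigma^{-2}A=H$. Chebyshev's inequality then
shows that $\langle \hat X,X \rangle/n \to s$ and $\|\hat X\|^2/n \to s$ in
probability. Now condition on $X$. If $R$ is orthogonal and $RX=X$, replacing
$O$ by $OR$ preserves its law and changes $\hat X$ to $R^\top\hat X$. Hence the
component of $\hat X$ orthogonal to $X$ has a uniformly random direction in
$X^\perp$. Representing this direction by the projection of an independent
standard Gaussian vector, we find that $V_1$ converges in law to
$\sqrt{s}X_1+\sqrt{1-s}Z_1$. Lower semicontinuity of relative entropy gives
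(\ref{eq:invgoal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}(a)]
In Theorem \ref{thm:inv}, any $s \leq t-\eps^{3/2}$ gives a value much larger
than $\eps^2$. So it suffices to bound $d(s)$ when $s/\eps \to \lambda\tau$.
Let $V=\sqrt{s}X_1+\sqrt{1-s}Z_1$. Its moments converge to those of $\N(0,1)$,
and for even $l \geq 4$,
\[\EE[\He_l(V)]=s^{l/2}\EE[\He_l(X_1)]=\eps(\lambda\tau)^{l/2}\mu_l+o(\eps).\]
Apply Lemma \ref{lem:quadratic} with
$\phi=\eps\sum_{l=4,6,\ldots,L}(\lambda\tau)^{l/2}\mu_l\He_l/l!$. This yields
\[\liminf \eps^{-2}d(s) \geq
\sum_{l=4,6,\ldots,L}\frac{(\lambda\tau)^l\mu_l^2}{2\,l!}.\]
The term $l=4$ equals $\lambda^2x^2/12$. Now let $L \to \infty$.
\end{proof}

\section{Proof for Kerdock frames}\label{app:kerdock}

We prove Theorem \ref{thm:sparse}(b). In this appendix, $\lambda$ denotes the
ratio $\alpha/\eps=1/(b\eps)$ itself. All quantities below depend continuously
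on this ratio, and all estimates are uniform near its limit. Note that
\begin{equation}\label{eq:scales}
\eps N=k/\lambda, \qquad 1/k=(1+o(1))\,\lambda\eps/2.
\end{equation}
Sums over $l$ run over even integers.

\subsection{Entropy along an interpolation}

Let $q:(0,1) \to [0,\infty)$ be the quantile function of $|\xi|$. For
$v \in [0,1]$, let $W_1^v,\ldots,W_N^v$ be i.i.d.\ with law
\[(1-\eps v)\delta_0+\frac{\eps}{2}\int_0^v
\big(\delta_{\sqrt{\rho\lambda}\,q(u)}
+\delta_{-\sqrt{\rho\lambda}\,q(u)}\big)\,du,\]
and set $Y^v=Z+\sum_j W_j^ve_j$. Then $Y^1$ has the law of $K_kX+Z$, and $Y^v$
has covariance $\sigma^2\Id$, where $\sigma^2=1+\rho\int_0^v q(u)^2du$. Define
\[D(v)=\KL\big(Y^v/\sigma\,\|\,\N(0,\Id)\big)
=\frac{k}{2}\log(2\pi e\sigma^2)-h(Y^v),\]
so that $D(0)=0$ and $D(1)=NG(K_k)$. We also define the following functions of
$v$:
\[\theta=\frac{\sqrt{\rho\lambda}\,q(v)}{\sigma}, \qquad
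\nu_l=\int_0^v \Big(\frac{\sqrt{\rho\lambda}\,q(u)}{\sigma}\Big)^l du, \qquad
x=\frac{\nu_4}{2\lambda}.\]
At $v=1$ we have $\nu_l=(\lambda\tau)^{l/2}\mu_l$, and $x$ takes the value in
the theorem. For almost every $v$,
\begin{equation}\label{eq:odes}
(\log \sigma^2)'=\frac{\theta^2}{\lambda}, \qquad
\nu_l'=\theta^l-\frac{l\theta^2\nu_l}{2\lambda}, \qquad
2\lambda x'=\theta^4-4\theta^2x.
\end{equation}

Fix $v \in (0,1)$, and write $W_j=W_j^v/\sigma$, $Y=Y^v/\sigma$, and
$Y^{(i)}=Y-W_ie_i$. Then $|W_j| \leq \theta$. Let $\sP_0^i$ be the law of
$Y^{(i)}$. Let $\sP_1^i$ be the law of $Y-\theta e_i$ under the tilted
probability with density proportional to $e^{\theta\langle e_i,Y \rangle}$.

\begin{lemma}\label{lem:derivative}
The function $D$ is locally absolutely continuous on $[0,1)$, and for almost
every $v$,
\[D'(v)=\eps\sum_{i=1}^N
\Big[\log \EE[e^{\theta\langle e_i,Y \rangle}]-\frac{\theta^2}{2}
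-\KL(\sP_0^i\,\|\,\sP_1^i)+\KL(Y^{(i)}\,\|\,Y)\Big].\]
\end{lemma}

\begin{proof}
On compact subsets of $[0,1)$, the density $p_v$ of $Y^v$ is a mixture of
standard Gaussians with bounded means, and $|\log p_v(y)| \leq C(1+\|y\|^2)$. So
we may differentiate the entropy under the integral, and its derivative is
$-\int (\partial_v p_v)\log p_v$. The product rule applied to the laws of the
$W_i^v$, followed by symmetry and the identity
$h(Y^{(i)}+\theta e_i)=h(Y^{(i)})$, gives
\[\frac{d}{dv}h(Y^v)=\eps\sum_i
\Big[\KL(Y^{(i)}+\theta e_i\,\|\,Y)-\KL(Y^{(i)}\,\|\,Y)\Big].\]
Since $\EE[Y^{(i)}]=0$, changing the reference law to the tilted one gives
\[\KL(Y^{(i)}+\theta e_i\,\|\,Y)
=\KL(\sP_0^i\,\|\,\sP_1^i)+\theta^2-\log \EE[e^{\theta\langle e_i,Y \rangle}].\]
Finally, $\frac{k}{2}(\log \sigma^2)'=\eps N\theta^2/2$ by (\ref{eq:scales})
and (\ref{eq:odes}).
\end{proof}

\subsection{Moment estimates}

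Keep $v$ fixed. Fix also one index, relabel it as 0, and drop it from the
notation $\sP_0,\sP_1$. Constants below may depend on $v$ and on the degrees of
the polynomials involved, but not on $k$ or on any index. Let $\cB$ be the
index set of the basis containing $e_0$. As the $W_j$ are symmetric, we may
change the signs of the $e_j$ so that
\begin{equation}\label{eq:signs}
r_{0j}=k^{-1/2} \text{ for } j \notin \cB, \qquad \text{and hence} \qquad
\sum_{j \notin \cB} e_j=(b-1)\sqrt{k}\,e_0.
\end{equation}

The cumulant generating function of $W_j$ is
\begin{equation}\label{eq:cgf}
\Lambda(z)=\log\Big(1+\eps\sum_{l \geq 2}\frac{\nu_lz^l}{l!}\Big).
\end{equation}
It is even, and each of its derivatives is $O(1/k)$ on $[-\theta,\theta]$.
Moreover $\Lambda^{(l)}(0)=\eps\nu_l+O(k^{-2})$ for even $l \geq 2$, and
$\sigma^{-2}+b\Lambda''(0)=1$.

Under either $\sP_0$ or $\sP_1$, a sample $y$ is the sum of a Gaussian vector
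with covariance $\sigma^{-2}\Id$ and of independent multiples of the $e_j$. Let
$c_p(j)$ be the $p^\text{th}$ cumulant of the coefficient of $e_j$. Under
$\sP_0$, the Gaussian vector is centered, $c_p(0)=0$, and
$c_p(j)=\Lambda^{(p)}(0)$ for $j \neq 0$. Under $\sP_1$, the Gaussian vector has
mean $\theta(\sigma^{-2}-1)e_0$, and $c_p(j)=\Lambda^{(p)}(\theta r_{0j})$. In
both cases $c_p(j)=O(1/k)$ for all $j$, and for $j \neq 0$,
\begin{equation}\label{eq:cp}
c_p(j)=\eps\nu_p+O(k^{-2}) \text{ if $p$ is even}, \qquad
c_p(j)=O(k^{-3/2}) \text{ if $p$ is odd}.
\end{equation}

Write $y_i=\langle e_i,y \rangle$. Let $\bar\kappa(i_1,\ldots,i_p)$ be the joint
cumulant of $y_{i_1},\ldots,y_{i_p}$, except that
$\bar\kappa(i,i)=\operatorname{Var}[y_i]-1$. For $p \geq 3$,
\begin{equation}\label{eq:joint}
\bar\kappa(i_1,\ldots,i_p)=\sum_j c_p(j)\,r_{ji_1}\cdots r_{ji_p}.
\end{equation}
Set $\omega(a)=\min(a,4)$ for even $a$, and $\omega(a)=\min(a,5)$ for odd $a$.

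\begin{lemma}\label{lem:moments}
Consider a non-empty list of indices of bounded length, in which each index $i$
appears $a_i$ times and $a_0 \leq 4$. Under both $\sP_0$ and $\sP_1$:
\begin{enumerate}[(a)]
\item $\EE\big[\prod_i \He_{a_i}(y_i)\big]=O\big(k^{-\sum_i \omega(a_i)/4}\big)$.
\item If all indices in the list belong to one basis, then this expectation is
equal to $\bar\kappa$ of the whole list, plus $O(k^{-2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expanding $\EE[\exp\sum_i(z_iy_i-z_i^2/2)]$ shows that the expectation is the
sum, over partitions of the list, of the product of $\bar\kappa$ over the
blocks. The function $\omega$ is subadditive. So for (a), it suffices to show
that a single block of size $p$ with multiplicities $a_i$ satisfies
\begin{equation}\label{eq:block}
\bar\kappa=O\big(k^{-\sum_i \omega(a_i)/4}\big).
\end{equation}

For $p=1$, the mean of $y$ is 0 under $\sP_0$. Under $\sP_1$, by
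(\ref{eq:signs}), it is
\[\Big[\theta(\sigma^{-2}-1)+\Lambda'(\theta)
+(b-1)\sqrt{k}\,\Lambda'(\theta/\sqrt{k})\Big]e_0=O(1/k)\,e_0.\]
For $p=2$, the covariance $\sigma^{-2}\Id+\sum_j c_2(j)e_je_j^\top$ is within
$O(1/k)$ of $\Id$ in operator norm, by (\ref{eq:frame}) and (\ref{eq:cp}). So
$\bar\kappa(i,i)=O(1/k)$, and $\bar\kappa(i,i')=r_{ii'}+O(1/k)$ for $i \neq i'$.
This proves (\ref{eq:block}) for $p \leq 2$.

For $p \geq 3$, we split the sum (\ref{eq:joint}). The indices $j$ absent from
the block contribute $O(k^{1-p/2})$ if $p$ is even, and $O(k^{(1-p)/2})$ if $p$
is odd. Both are $O(k^{-p/4})$ and also $O(1/k)$. An index $j$ present in the
block contributes at most $|c_p(j)|k^{-(p-a_j)/2}$, and we need this to be
$O(k^{-(\omega(a_j)+p-a_j)/4})$. If $\omega(a_j) \leq 4$ or $p>a_j$, this
follows from $c_p(j)=O(1/k)$. Otherwise $p=a_j$ is odd and $j \neq 0$, so
$c_p(j)=O(k^{-3/2})$, which again suffices. This proves (a).

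The same estimates show that $\bar\kappa=O(1/k)$ for every block whose indices
lie in one basis. So in (b), each partition with at least two blocks
contributes $O(k^{-2})$.
\end{proof}

\begin{lemma}\label{lem:gain}
For each fixed $v \in (0,1)$, uniformly in the chosen index,
\[\eps^{-1}\KL(\sP_0\,\|\,\sP_1) \geq
\frac{\lambda x^2(\theta^4+4\theta^2)}{8(1+x)}
+\sum_{l \geq 6}\frac{\theta^2\nu_l^2}{2\lambda\,(l-1)!}-o(1).\]
\end{lemma}

\begin{proof}
Fix an even $L \geq 6$. We use the statistics $Q$, $y_0Q$, and
$T_6,T_8,\ldots,T_L$, where
\[Q=\frac{1}{\sqrt{2k}}\sum_{i \in \cB\setminus\{0\}}\He_2(y_i), \qquad
T_l=\frac{1}{\sqrt{N}}\sum_{i \notin \cB}\He_{l-1}(y_i).\]

{\bf Step 1: Second moments.} We claim that under both laws, their matrix of
second moments is $\operatorname{diag}(1+x,\,1+x,\,5!,\ldots,(L-1)!)+o(1)$.
Expand each product as a double sum. In a term with a repeated index, we write
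the product of the two Hermite polynomials in the Hermite basis. By Lemma
\ref{lem:moments}(a), the expectation of such a term tends to its value for
independent standard Gaussians. These terms therefore give
$\operatorname{diag}(1,1,5!,\ldots,(L-1)!)+o(1)$.

By the same lemma, the terms with distinct indices contribute
\begin{gather*}
O(Nk^{-5/2}) \text{ to } \EE[T_lT_{l'}], \qquad
O(\sqrt{Nk}\,k^{-7/4}) \text{ to } \EE[QT_l] \text{ and } \EE[y_0QT_l],\\
O(k \cdot k^{-5/4}) \text{ to } \EE[y_0Q^2] \text{ and } \EE[(y_0^2-1)Q^2].
\end{gather*}
All of these tend to 0, as $N=O(k^2)$. It remains to consider $\EE[Q^2]$. For
distinct $i,i' \in \cB\setminus\{0\}$, Lemma \ref{lem:moments}(b) and
(\ref{eq:joint}) give
\[\EE[\He_2(y_i)\He_2(y_{i'})]=\frac{(b-1)\eps\nu_4}{k}+O(k^{-2})
=\frac{2x}{k}+O(k^{-2}).\]
These terms add $x+o(1)$ to $\EE[Q^2]$, which proves the claim.

{\bf Step 2: Means.} Under $\sP_0$ all of the statistics have mean 0. For
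$y_0Q$ and $T_l$ this holds by symmetry, and for $Q$ it holds because $y_i$ has
variance 1 for $i \in \cB\setminus\{0\}$. Under $\sP_1$, we apply Lemma
\ref{lem:moments}(b) and Taylor expand $\Lambda$ at 0. For
$i \in \cB\setminus\{0\}$, $j \notin \cB$, and $l \geq 6$, the following
equalities hold up to $O(k^{-2})$:
\begin{align*}
\EE[\He_2(y_i)]&=(b-1)\big(\Lambda''(\theta/\sqrt{k})-\Lambda''(0)\big)
=\theta^2x/k,\\
\EE[y_0\He_2(y_i)]&=(b-1)k^{-1/2}\Lambda'''(\theta/\sqrt{k})=2\theta x/k,\\
\EE[\He_{l-1}(y_j)]&=\Lambda^{(l-1)}(\theta/\sqrt{k})
=\theta\eps\nu_l/\sqrt{k}.
\end{align*}
In the last line, the indices other than $j$ contribute
$O(k^{1-l/2})=O(k^{-2})$ to (\ref{eq:joint}). By (\ref{eq:scales}), up to
$o(\sqrt{\eps})$,
\[\EE[Q]=\tfrac12\sqrt{\lambda\eps}\,\theta^2x, \qquad
\EE[y_0Q]=\sqrt{\lambda\eps}\,\theta x, \qquad
\EE[T_l]=\sqrt{\eps/\lambda}\,\theta\nu_l.\]

{\bf Step 3: Conclusion.} For each statistic $F$, let $\sqrt{\eps}\,\Delta_F$
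be the mean just displayed, and let $V_F$ be the diagonal entry from Step 1.
Lemma \ref{lem:quadratic} with $\phi=-\sqrt{\eps}\sum_F (\Delta_F/V_F)F$ gives
\[\eps^{-1}\KL(\sP_0\,\|\,\sP_1) \geq \sum_F \frac{\Delta_F^2}{2V_F}-o(1).\]
This is the stated bound with the series truncated at $L$. Since
$\nu_l \leq \theta^l$, the tail of the series tends to 0 as $L \to \infty$.
\end{proof}

\subsection{Integration}

\begin{proof}[Proof of Theorem \ref{thm:sparse}(b)]
We bound the other terms of Lemma \ref{lem:derivative}. Apply
$\log(1+z) \leq z$ in (\ref{eq:cgf}), and use (\ref{eq:frame}) together with
$\sigma^{-2}+b\eps\nu_2=1$. This gives
\begin{equation}\label{eq:loss}
\log \EE[e^{\theta\langle e_i,Y \rangle}]-\frac{\theta^2}{2}
\leq \eps\sum_{l \geq 4}\frac{\theta^l\nu_l}{l!}
\Big(1+\tfrac12k^{2-l/2}\Big).
\end{equation}
By data processing, $\KL(Y^{(i)}\,\|\,Y) \leq \KL(Z_1\,\|\,Z_1+W_i^v)$. The
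density of $Z_1+W_i^v$ relative to $\N(0,1)$ has the form $1+\eps f$, where
$f \geq -1$, $\EE[f(Z_1)]=0$, and $\EE[f(Z_1)^2] \leq C_v$. Since
$-\log(1+z) \leq -z+z^2$ for $z \geq -1/2$, for $\eps \leq 1/2$ we get
\begin{equation}\label{eq:remainder}
\KL(Y^{(i)}\,\|\,Y) \leq \EE[-\log(1+\eps f(Z_1))]
\leq \min(2\eps,\,C_v\eps^2).
\end{equation}

Combine (\ref{eq:loss}) and (\ref{eq:remainder}) with Lemmas
\ref{lem:derivative} and \ref{lem:gain}. The term $l=4$ of (\ref{eq:loss}) is
$\eps\theta^4\nu_4/16=\eps\lambda x\theta^4/8$. So for almost every $v$,
\begin{align*}
\frac{D'(v)}{N\eps^2}
&\leq \frac{\lambda x\theta^4}{8}
-\frac{\lambda x^2(\theta^4+4\theta^2)}{8(1+x)}
+\sum_{l \geq 6}\frac{\nu_l}{l!}
\Big(\theta^l-\frac{l\theta^2\nu_l}{2\lambda}\Big)+o(1)\\
&=\frac{\lambda^2}{4}\cdot\frac{xx'}{1+x}
+\sum_{l \geq 6}\frac{\nu_l\nu_l'}{l!}+o(1)=\Psi'(v)+o(1),
\end{align*}
where we used (\ref{eq:odes}) and set
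\[\Psi(v)=\frac{\lambda^2}{4}\big(x-\log(1+x)\big)
+\sum_{l \geq 6}\frac{\nu_l^2}{2\,l!}.\]

To integrate this bound we need an integrable majorant. Dropping
$\KL(\sP_0^i\,\|\,\sP_1^i)$ from Lemma \ref{lem:derivative} gives
\[\frac{D'(v)}{N\eps^2} \leq 2+\frac32\sum_{l \geq 4}\frac{\theta^l\nu_l}{l!}.\]
Let $a$ be as in the theorem, and choose $v_0<1$ so that
$\rho\lambda/\sigma^2 \leq a$ for all $v \geq v_0$ and all large $k$. On
$[0,v_0]$ the right side is bounded. On $[v_0,1)$ it is at most
$2+\frac32\sum_l a^lq(v)^l\mu_l/l!$, whose integral is at most
$2+\frac32\EE[\cosh(a\xi\xi')]<\infty$. The same bound on
$\rho\lambda/\sigma^2$ shows that $\Psi$ is continuous at 1. By lower
semicontinuity, $D(1) \leq \liminf_{v \to 1}D(v)$. Fatou's lemma now gives
\[\eps^{-2}G(K_k)=\frac{D(1)}{N\eps^2} \leq \Psi(1)-\Psi(0)+o(1),\]
and $\Psi(0)=0$. This is the claimed bound.
\end{proof}

\section{Proof for low sampling rates}\label{app:lowrate}

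We use three published results, each stated for laws with finite moments of all
orders. Let $\iota_X(\gamma)$ and $\mmse(\gamma)$ be the mutual information and
the minimum mean-squared error in the channel $\sqrt{\gamma}X_1+Z_1$. Note that
$\frac12\log(1+\gamma)-\iota_X(\gamma)=d(\gamma/(1+\gamma))$.
\begin{enumerate}[(i)]
\item The Taylor expansion of $\mmse$ at 0 in \cite{GWSV11} gives
$d(s)=\kappa_3^2s^3/12+O(s^4)$. If $\kappa_3=0$, it gives
$d(s)=\kappa_4^2s^4/48+O(s^5)$.
\item Let $A$ have i.i.d.\ $\N(0,\rho'/n)$ entries, and set
$\gamma_E=\alpha\rho'/(1+\rho'E)$. By \cite{RP19,BKMMZ19},
\[\lim_{n \to \infty}\frac1n I(X;Y \mid A)=\min_{E \in [0,1]}
\Big\{\iota_X(\gamma_E)+\frac{\alpha}{2}\log(1+\rho'E)
-\frac{E\gamma_E}{2}\Big\},\]
and any minimizer satisfies $E=\mmse(\gamma_E)$.
\item Let $V_1,V_2,\ldots \in \RR^k$ be i.i.d.\ and symmetric, with identity
covariance, a bounded density, and fourth cumulant tensor $\mathcal{K}$. By
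\cite[Section 6]{BCG13}, as $L \to \infty$,
\[\KL\Big(L^{-1/2}\sum_{j \leq L}V_j\,\Big\|\,\N(0,\Id)\Big)
=\frac{\|\mathcal{K}\|_F^2}{48L^2}+o(L^{-2}).\]
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:lowrate}]
{\bf Step 1: The value of $\Ginv$.} The lower bounds follow from Theorem
\ref{thm:inv} and (i). For the upper bounds, take $A$ as in (ii) with
$\rho'=\rho/(1-2\sqrt{\alpha})^2$. Write $A=(AA^\top)^{1/2}U$, where $U$ has
Haar-uniform orthonormal rows and is independent of $AA^\top$. With probability
tending to 1, $AA^\top \succeq \rho\,\Id$. On this event, multiplying $Y$ by
$\sqrt{\rho}(AA^\top)^{-1/2}$ and adding independent Gaussian noise produces
the output of the matrix $\sqrt{\rho}\,U$. The same operation maps
$\N(0,\Sigma)$ to $\N(0,(1+\rho)\Id)$. So by data processing,
\[\limsup_{n \to \infty}\EE[G(\sqrt{\rho}\,U)]
\leq \lim_{n \to \infty}\frac1n
\Big(\frac12\EE[\log\det\Sigma]-I(X;Y \mid A)\Big).\]
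The right side is the difference between the minima in (ii) for a Gaussian
signal and for $X$. Evaluating both expressions at a minimizer $E$ for $X$
bounds it by $d(\gamma_E/(1+\gamma_E))$. As $\alpha \to 0$, we have
$\gamma_E \leq \alpha\rho' \to 0$, so $E \to 1$ and $\gamma_E/t \to 1$. Now
apply (i).

{\bf Step 2: A bound for all matrices when $\kappa_3=0$.} We may assume
$\kappa_4 \neq 0$, since $\Gopt \geq 0$. Let $A$ be admissible, and let $u_i$ be
the columns of $\Sigma^{-1/2}A$, so that $\langle u_i,u_j \rangle=H_{ij}$. For
$r \in (0,1)$, let $y=\sqrt{r}\,\Sigma^{-1/2}Y+\sqrt{1-r}\,Z'$ with $Z'$ an
independent standard Gaussian vector, and let $p_r$ be its density. De Bruijn's
identity and Cauchy-Schwarz give, for any polynomial vector field $F$,
\[\KL(Y\,\|\,\N(0,\Sigma))=\int_0^1 \frac{J_r}{2r}\,dr, \qquad
J_r=\EE\|y+\nabla\log p_r(y)\|^2 \geq
\frac{(\EE[\langle y,F \rangle-\operatorname{div}F])^2}{\EE\|F\|^2}.\]
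Fix $\delta \in (0,1]$, let $\mathcal{I}=\{i:H_{ii} \leq \delta\}$, and take
\[F(y)=\sum_{i \in \mathcal{I}}
\big(\langle u_i,y \rangle^3-3H_{ii}\langle u_i,y \rangle\big)u_i, \qquad
M=\sum_{i \in \mathcal{I}}\sum_{j=1}^n H_{ij}^4.\]
The moment-cumulant formula gives
$\EE[\langle y,F \rangle-\operatorname{div}F]=r^2\kappa_4M$ and
\[\EE\|F\|^2=\sum_{i,j \in \mathcal{I}}\Big(6H_{ij}^4
+9r^2\kappa_4H_{ij}^2\sum_{p=1}^n H_{ip}^2H_{jp}^2
+r^3\kappa_6H_{ij}\sum_{p=1}^n H_{ip}^3H_{jp}^3\Big).\]
For $i \in \mathcal{I}$ we have $\sum_j H_{ij}^2 \leq H_{ii} \leq \delta$. So
the matrix $(H_{ij}^2)_{i,j \in \mathcal{I}}$ has operator norm at most
$\delta$, and $H_{ip}^6 \leq \delta H_{ip}^4$. Together with $\|H\| \leq 1$,
this gives $\EE\|F\|^2 \leq (6+C\delta)M$, where $C=9|\kappa_4|+|\kappa_6|$.
Integrating over $r$,
\begin{equation}\label{eq:converse}
\KL(Y\,\|\,\N(0,\Sigma)) \geq \frac{\kappa_4^2}{8(6+C\delta)}
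\sum_{i:H_{ii} \leq \delta}H_{ii}^4.
\end{equation}

Suppose that $G(A) \leq \kappa_4^2t_n^4/48$, as otherwise there is nothing to
prove. Lemma \ref{lem:spectrum} and (\ref{eq:converse}) with $\delta=1$ show
that $n^{-1}\sum_i H_{ii}=t_n-O(t_n^4)$ and $n^{-1}\sum_i H_{ii}^4=O(t_n^4)$. So
the indices with $H_{ii}>\sqrt{t_n}$ contribute only $O(t_n^{5/2})$ to the first
average. Applying (\ref{eq:converse}) with $\delta=\sqrt{t_n}$ and Jensen's
inequality, we obtain
\[G(A) \geq \big(1-O(\sqrt{t_n})\big)\,\kappa_4^2t_n^4/48,\]
with constants depending only on the signal law. Since $\Gopt \leq \Ginv$, this
and Step 1 prove (a).

{\bf Step 3: Cancelling the third cumulant.} We use columns in opposite pairs.
For one-dimensional sums, signed weights were used to the same effect in
\cite{KS11}. Fix a Kerdock frame. Let $A_L$ be the $k \times 2LN$ matrix whose
columns are the vectors $\pm\sqrt{\rho/(2Lb)}\,e_i$, each repeated $L$ times.
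Then $A_LA_L^\top=\rho\,\Id$, and the rate is $\beta_L=1/(2Lb)$. The vector
$Y/\sqrt{1+\rho}$ is distributed as $L^{-1/2}$ times a sum of $L$ independent
copies of
\[V=\sqrt{\tau/(2b)}\,\sum_{i=1}^N (X_i-X_i')e_i+\sqrt{1-\tau}\,Z,\]
where $X'$ is an independent copy of $X$. This vector satisfies the conditions
of (iii), with $\mathcal{K}=(\tau^2\kappa_4/2b^2)\sum_i e_i^{\otimes 4}$. By
(\ref{eq:frame}), $\|\sum_i e_i^{\otimes 4}\|_F^2=3N/2$. Hence
\[G(A_L)=\Big(\frac{\tau^4\kappa_4^2}{32b}+o(1)\Big)\beta_L^3
\qquad \text{as } L \to \infty.\]
Any rate $\alpha \in [\beta_{L+1},\beta_L]$ is realized asymptotically by a
direct sum of copies of $A_L$ and $A_{L+1}$, whose gap is a weighted average of
theirs. So $\limsup_{\alpha \to 0}\Gopt/\alpha^3 \leq \tau^4\kappa_4^2/(32b)$.
Letting $k \to \infty$ proves (b).
\end{proof}

\section{An auxiliary lemma}

The following bound comes from the integral representation of relative entropy
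by $\chi^2$-divergences; see \cite{NS20} for closely related inequalities.

\begin{lemma}\label{lem:quadratic}
For probability measures $P,P'$ and any $\phi \in L^2(P+P')$,
\[\KL(P\,\|\,P') \geq \EE_P[\phi]-\EE_{P'}[\phi]
-\tfrac16\EE_P[\phi^2]-\tfrac13\EE_{P'}[\phi^2].\]
\end{lemma}

\begin{proof}
Let $p,p'$ be densities with respect to a common measure, and set
$p_u=up+(1-u)p'$. By Taylor's formula,
\[p\log\frac{p}{p'}-p+p'=\int_0^1 (1-u)\frac{(p-p')^2}{p_u}\,du
\geq \int_0^1 (1-u)\big[2(p-p')\phi-p_u\phi^2\big]\,du.\]
Integrating over the sample space gives the claim.
\end{proof}

\end{document}
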